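\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ded}{\operatorname{ded}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Tm}{\operatorname{Tm}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On two-cardinal transfer for dependent theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

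\keywords{Two-cardinal models, Vaughtian pairs, gap-one transfer, Dedekind cuts,
trees, dependent theories, NIP, simple theories}

\begin{abstract}
Suppose that a countable dependent theory has a model in which an infinite
definable set $P$ is smaller than the universe. We prove in ZFC that it
then has a model of size $\lambda$ with $|P|=\mu$ whenever $\mu\leq\lambda$
and some tree with $\mu$ nodes has $\lambda$ branches of the same length.
This includes $\lambda=\mu^{+}$ for every infinite $\mu$, every
$\lambda\geq\mu$ below $\ded\mu$, and the pair $(2^{\aleph_{0}},\aleph_{0})$.
In particular the gap-one transfer principle, which for arbitrary theories is
independent of ZFC, holds outright for dependent ones. The condition on
$(\lambda,\mu)$ is the exact one. The theorem also holds for simple theories,
and for uncountable languages of size at most $\mu$.
\end{abstract}

\maketitle

\section{Introduction}

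Let $T$ be a complete first-order theory whose language $L$ contains a unary
predicate $P$, always assumed to define an infinite set. A
\emph{$(\lambda,\mu)$-model} of $T$ is a model $M$ with $|M|=\lambda$ and
$|P(M)|=\mu$. A \emph{Vaughtian pair} is a pair of models $M\prec N$ with
$M\neq N$ and $P(M)=P(N)$; by L\"owenheim--Skolem, any $(\lambda,\mu)$-model
with $\lambda>\mu\geq|L|$ gives one. We write
$(\lambda',\mu')\rightarrow(\lambda,\mu)$ if every countable theory with a
$(\lambda',\mu')$-model has a $(\lambda,\mu)$-model.

\begin{fact}\label{fac: general}
\leavevmode
\begin{enumerate}
\item (Vaught, see \cite{MV}) $(\lambda,\mu)\rightarrow(\aleph_{1},\aleph_{0})$
whenever $\lambda>\mu$.
\item \cite{Chang,Jensen} The gap-one transfer
$(\aleph_{1},\aleph_{0})\rightarrow(\mu^{+},\mu)$ holds if $\mu^{<\mu}=\mu$,
and it holds for all $\mu$ if $V=L$.
\item \cite{Mitchell} Relative to a Mahlo cardinal, it is consistent that
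$(\aleph_{1},\aleph_{0})\rightarrow(\aleph_{2},\aleph_{1})$ fails.
\item \cite{Sh77} $(\aleph_{\omega},\aleph_{0})\rightarrow(2^{\aleph_{0}},\aleph_{0})$.
\end{enumerate}
\end{fact}

In general a gap of one cardinal cannot be widened at all:

\begin{example}\label{ex: omega1}
Let $M=(\omega_{1},<,P,f)$, where $P=\omega$ and $f(\alpha,\cdot)$ maps
$\alpha$ injectively into $\omega$ for each $\alpha<\omega_{1}$. In a model $N$
of $\Th(M)$ all proper initial segments have size at most $|P(N)|$, so
$|N|\leq|P(N)|^{+}$.
\end{example}

For tame theories much more is true. Recall that $T$ is \emph{dependent} (or
NIP) if each uniformly definable family of sets in its models has finite
VC-dimension. Stable theories and o-minimal theories are dependent.

\begin{fact}\label{fac: tame}
\leavevmode
\begin{enumerate}
\item \cite{Lachlan,Bays} A countable stable or o-minimal theory with a
$(\lambda',\mu')$-model for some $\lambda'>\mu'$ has $(\lambda,\mu)$-models for
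all infinite $\lambda\geq\mu$.
\item \cite{CS} For each $n<\omega$ some countable dependent theory has a
$(\beth_{n},\aleph_{0})$-model and no $(\beth_{\omega},\aleph_{0})$-model.
\end{enumerate}
\end{fact}

Part (2), due to Chernikov and Shelah, says that dependence does not help to
produce arbitrarily large gaps. It leaves open the behaviour of small gaps,
which is the subject of Fact \ref{fac: general} and the place where set theory
interferes. Here there is an obvious limit to what can be expected. Let
$\ded\mu$ be the supremum of the sizes of linear orders having a dense subset of
size at most $\mu$. The theory of $(\mathbb{R},<,\mathbb{Q})$ is dependent, and
all of its models satisfy $|M|\leq\ded|P(M)|$. To the best of our recollection,
the question of whether every gap in a dependent theory can be stretched as far
as $\ded$ was raised in the lecture \cite{ChTalk}.

Call a pair of infinite cardinals $\lambda\geq\mu$ a \emph{tree pair} if there
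are a limit ordinal $\rho$ and a tree with at most $\mu$ nodes which has at
least $\lambda$ branches of length $\rho$. The pair $(2^{\mu},2^{<\mu})$ is an
example. So is $(\mu^{+},\mu)$, as witnessed by $2^{<\rho}$ for the least $\rho$
with $2^{\rho}>\mu$.

\begin{fact}\label{fac: ded}
(See \cite[Proposition 6.5]{CKS} or \cite[Fact 1.1]{CS}.) For every infinite
$\mu$, the cardinal $\ded\mu$ is the supremum of those $\lambda$ for which
$(\lambda,\mu)$ is a tree pair.
\end{fact}

The main result of this paper (Theorem \ref{thm: main}) is the following.
\begin{quote}
\emph{If $T$ is dependent and has a Vaughtian pair, then $T$ has a
$(\lambda,\mu)$-model for every tree pair $(\lambda,\mu)$ with $\mu\geq|L|$.}
\end{quote}
Thus for countable dependent theories
$(\aleph_{1},\aleph_{0})\rightarrow(\mu^{+},\mu)$ is a theorem of ZFC for every
$\mu$, regular or singular. Moreover $\aleph_{\omega}$ can be replaced by
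$\aleph_{1}$ in Fact \ref{fac: general}(4), and the question above has a
positive answer for all $\lambda<\ded\mu$. The same holds for simple theories.
We also show that a single dependent theory, interpretable in the $2$-adic
numbers, has a $(\lambda,\mu)$-model only when $(\lambda,\mu)$ is a tree pair.
So tree pairs are precisely the pairs of cardinals to which a gap in a dependent
theory always transfers (Theorem \ref{thm: exact}).

The proof has two parts. In Section \ref{sec: narrow} we show that the mechanism
of Example \ref{ex: omega1} cannot occur in a dependent theory: if the finite
subsets of a type-definable set can be covered by definable sets which are
uniformly co-analysable in $P$, then the whole set lies in a definable set
co-analysable in $P$. Co-analysability comes from the work of Herwig, Hrushovski
and Macpherson \cite{HHM}. The closest earlier result known to us is the theorem
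of Bays, Ben-Neria, Kaplan and Simon \cite{BBKS} that a cofinal family of finite
subsets of $\omega_{1}$ cannot be defined in a dependent structure; we do not
use it. In Section \ref{sec: models} we show that this mechanism is the only
obstruction. The model is generated by elements indexed by the branches of a
tree, with the elements of $P$ depending only on nodes. That scheme is Shelah's
\cite{Sh75,Sh77}, and it is presented as a Henkin construction by Baldwin and
Laskowski \cite{BL}. What is new is a way to carry it out starting from a single
gap (Lemma \ref{lem: constant}). Section \ref{sec: optimal} deals with
optimality.

\section{\label{sec: narrow}On sets co-analysable in $P$}

We work in a monster model $\M$ of $T$ and write $P$ for $P(\M)$. Sets of
parameters are small relative to $\M$, and ``definable'' allows parameters. In a
formula $\varphi(x,y)$ the variable $x$ is a singleton and $y$ is a finite
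tuple. The sets $\varphi(\M,b)$ are the \emph{instances} of $\varphi$.

\subsection{Narrow formulas}

The following is the notion of co-analysability from \cite{HHM}, phrased for
families of sets. We include proofs of the few properties that we need.

\begin{defn}\label{def: narrow}
We define by induction on $n<\omega$ when $\varphi(x,y)\in L$ is
\emph{$n$-narrow}.
\begin{itemize}
\item $\varphi$ is $0$-narrow if there is a finite bound on the size of its
instances.
\item $\varphi$ is $(n+1)$-narrow if there is an $n$-narrow formula
$\psi(x;z,v)$, with $v$ a single variable, such that for every $b$ there is $c$
with
\[
\varphi(\M,b)\subseteq\bigcup_{p\in P}\psi(\M;c,p).
\]
\end{itemize}
A formula is \emph{narrow} if it is $n$-narrow for some $n$. A \emph{narrow set}
is a definable subset of an instance of a narrow formula.
\end{defn}

\begin{lem}\label{lem: narrow}
\leavevmode
\begin{enumerate}
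\item If $\varphi$ is $n$-narrow and each instance of $\varphi'$ is contained in
an instance of $\varphi$, then $\varphi'$ is $n$-narrow. Every $n$-narrow
formula is $(n+1)$-narrow.
\item If $\varphi(x,y)$ and $\varphi'(x,y')$ are narrow, then so is
$\varphi(x,y)\lor\varphi'(x,y')$. Hence a finite union of narrow sets is narrow.
\item If $\varphi(x;y,u)$ and $\chi(u,y')$ are narrow, then so is
$\exists u\,(\chi(u,y')\land\varphi(x;y,u))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion is immediate. For the second, let $\psi$ be the given
formula with a dummy variable $v$ added.

(2) By (1) we may assume that both formulas are $n$-narrow. By induction on $n$
their disjunction is $n$-narrow: if $\psi(x;z,v)$ and $\psi'(x;z',v)$ witness
the definition for $\varphi$ and $\varphi'$, use $\psi\lor\psi'$.

(3) We use induction on $n$ such that $\chi$ is $n$-narrow. If $n=0$, every
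instance of the new formula is a union of boundedly many instances of $\varphi$,
so (1) and (2) apply. Otherwise let $\psi(u;z,v)$ be an $(n-1)$-narrow witness
for $\chi$. The formula
\[
\psi'(x;y,z,v)=\exists u\,(\psi(u;z,v)\land\varphi(x;y,u))
\]
is narrow by the inductive hypothesis, and every instance of the new formula is
contained in a set of the form $\bigcup_{p\in P}\psi'(\M;b,c,p)$.
\end{proof}

\begin{defn}
We let $\cl(A)$ be the union of all narrow sets definable over $A$.
\end{defn}

\begin{lem}\label{lem: cl}
\leavevmode
\begin{enumerate}
\item Every narrow set definable over $A$ has the form $\varphi(\M,b)$ with
$\varphi$ narrow and $b$ from $A$.
\item $A\cup P\subseteq\cl(A)$, and if $B\subseteq\cl(A)$ then
$\cl(AB)=\cl(A)$.
\item If $a\notin\cl(A)$, then for every $B$ there is $a'\equiv_{A}a$ with
$a'\notin\cl(AB)$.
\item If $T$ has a Vaughtian pair, then $\cl(\emptyset)\neq\M$.
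\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\chi(\M,b)$ is contained in an instance of the narrow formula
$\varphi'(x,y')$. Take for $\varphi(x,y)$ the formula
$\chi(x,y)\land\exists y'\,\forall x'\,(\chi(x',y)\rightarrow\varphi'(x',y'))$
and apply Lemma \ref{lem: narrow}(1).

(2) The formula $x=y$ is $0$-narrow, and so $P(x)$ is $1$-narrow. For the second
assertion it is enough to consider a single element $B=\{e\}$. That case follows
from (1) and Lemma \ref{lem: narrow}(3).

(3) Otherwise, by compactness, some formula in $\tp(a/A)$ defines a subset of a
finite union of narrow sets, and then $a\in\cl(A)$.

(4) Let $M\prec N\prec\M$ be a Vaughtian pair. We check by induction on $n$ that
$\varphi(N,b)\subseteq M$ whenever $\varphi$ is $n$-narrow and $b$ is from $M$.
This is clear for $n=0$. In the inductive step the tuple $c$ of Definition
\ref{def: narrow} can be found in $M$. Each $a\in\varphi(N,b)$ then belongs to
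$\psi(N;c,p)$ for some $p\in P(N)\subseteq M$, hence to $M$. So no element of
$N\setminus M$ is in $\cl(\emptyset)$.
\end{proof}

\subsection{Existence of wide sets}

\begin{defn}
A small set $Y\subseteq\M$ is \emph{wide} if it is not contained in any narrow
set.
\end{defn}

The narrow sets here may use arbitrary parameters, so this is much stronger than
$Y\not\subseteq\cl(A)$ for a given $A$. By saturation, $Y$ is wide if and only
if for every narrow formula $\varphi$ some finite subset of $Y$ is contained in
no instance of $\varphi$. In the theory of Example \ref{ex: omega1} there are no
wide sets at all, because $x<y$ is narrow.

\begin{lem}\label{lem: split}
If $L$ is countable and $m<\omega$, then every wide set $Y$ contains $m$
pairwise disjoint wide sets.
\end{lem}

\begin{proof}
Removing finitely many points from $Y$ leaves a wide set. So, going through the
countably many pairs $(\varphi,i)$ with $\varphi$ narrow and $i<m$, we can
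choose pairwise disjoint finite sets $Y_{\varphi,i}\subseteq Y$ such that
$Y_{\varphi,i}$ lies in no instance of $\varphi$. The sets
$\bigcup_{\varphi}Y_{\varphi,i}$ are wide.
\end{proof}

The next proposition is the only step in the proof of the main theorem that uses
a model-theoretic assumption on $T$. We need two standard facts (see
\cite{Sh90,Simon}). If $T$ is dependent and $\Delta$ is a finite set of
partitioned formulas, then by the Sauer--Shelah lemma the number of
$\Delta$-types over $N$ parameter tuples is bounded by a polynomial in $N$. If
$T$ is simple, then no formula has the tree property.

\begin{prop}\label{prop: wide}
Assume that $T$ is dependent or simple, and let $a\notin\cl(A)$. Then there is a
wide set of realizations of $\tp(a/A)$.
\end{prop}

\begin{proof}
Let $r=\tp(a/A)$. If for each narrow formula some finite set of realizations of
$r$ is contained in none of its instances, then the union of these finite sets
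is as required. So we assume the following and derive a contradiction.
\begin{itemize}
\item[$(*)_{1}$] There is a narrow formula $\delta(x,y)$ such that every finite
set of realizations of $r$ is contained in an instance of $\delta$.
\end{itemize}

Call a sequence $(a_{1},\ldots,a_{N})$ \emph{generic} if each $a_{j}$ realizes
$r$ and $a_{j}\notin\cl(Aa_{1}\ldots a_{j-1})$. The terms of a generic sequence
are distinct, and by Lemma \ref{lem: cl}(3) there are generic sequences of every
finite length. Call a formula \emph{long} if for every $N$ one of its instances
contains a generic sequence of length $N$. By $(*)_{1}$, $\delta$ is long.

Let $n$ be minimal such that some $n$-narrow formula $\varphi$ is long. Clearly
$n>0$. Let $\psi(x;z,v)$ be an $(n-1)$-narrow formula witnessing Definition
\ref{def: narrow} for $\varphi$. As $\psi$ is not long, we can fix $k\geq1$ such
that no instance of $\psi$ contains a generic sequence of length $k$.

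By Lemma \ref{lem: cl}(1), the condition ``$x$ realizes $r$ and
$x\notin\cl(Ax_{1}\ldots x_{j-1})$'' is expressed by a partial type over $A$. By
compactness there are formulas $\theta_{j}(x;x_{1},\ldots,x_{j-1})$ over $A$,
for $1\leq j\leq k$, for which the following holds. Here a
\emph{$\theta$-sequence} means a sequence $(e_{1},\ldots,e_{i})$ with
$0\leq i\leq k$ such that $\theta_{j}(e_{j};e_{1},\ldots,e_{j-1})$ holds for all
$j\leq i$.
\begin{itemize}
\item[$(*)_{2}$] If $e$ realizes $r$ and $e\notin\cl(Ae_{1}\ldots e_{j-1})$,
then $\theta_{j}(e;e_{1},\ldots,e_{j-1})$ holds. No instance of $\psi$ contains
a $\theta$-sequence of length $k$.
\end{itemize}

Now let $K$ and $N$ be any positive integers, and write $[K]=\{1,\ldots,K\}$.
\begin{itemize}
\item[$(*)_{3}$] There are $p_{1},\ldots,p_{N}\in P$, elements $a_{\sigma}$ for
$\sigma\in\bigcup_{1\leq j\leq N}[K]^{j}$, tuples $b_{j,l}$ for $j\in[N]$,
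$l\in[K]$, and tuples $c_{\sigma}$ for $\sigma\in[K]^{N}$, such that:
\begin{enumerate}
\item[(a)] $a_{\sigma\restriction j}\in\psi(\M;c_{\sigma},p_{j})$ for all
$\sigma\in[K]^{N}$ and $j\in[N]$;
\item[(b)] if $j\in[N]$, $\sigma\in[K]^{j-1}$ and $l\in[K]$, then
$a_{\sigma^{\frown}l}$ realizes $r$ and
\[
a_{\sigma^{\frown}l}\in\delta(\M,b_{j,l})\setminus\cl(Ab_{j,1}\ldots b_{j,l-1}).
\]
\end{enumerate}
\end{itemize}

\noindent\emph{Proof of $(*)_{3}$.} Since $\varphi$ is long, there are a generic
sequence $(a_{1}^{*},\ldots,a_{N}^{*})$, a tuple $c^{*}$ and
$p_{1},\ldots,p_{N}\in P$ with $a_{j}^{*}\in\psi(\M;c^{*},p_{j})$ for all $j$.
Put $A'=Ap_{1}\ldots p_{N}$. By Lemma \ref{lem: cl}(2) we still have
$a_{j}^{*}\notin\cl(A'a_{1}^{*}\ldots a_{j-1}^{*})$.

We go through the pairs $(j,l)$ in lexicographic order, making sure that for
each $\sigma\in[K]^{j}$
\[
(a_{\sigma\restriction1},\ldots,a_{\sigma\restriction j})\equiv_{A'}
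(a_{1}^{*},\ldots,a_{j}^{*}).
\]
At stage $(j,l)$ consider any $\sigma\in[K]^{j-1}$. The requirement prescribes
the type of $a_{\sigma^{\frown}l}$ over
$A'a_{\sigma\restriction1}\ldots a_{\sigma\restriction(j-1)}$, and this type
contains no formula defining a narrow set. By Lemma \ref{lem: cl}(3) we can
realize it outside $\cl(Ab_{j,1}\ldots b_{j,l-1})$. Having done so for all
$\sigma\in[K]^{j-1}$, we use $(*)_{1}$ to find $b_{j,l}$ such that
$\delta(\M,b_{j,l})$ contains these finitely many elements. This gives (b).
Finally, for $\sigma\in[K]^{N}$ let $c_{\sigma}$ be the image of $c^{*}$ under
an automorphism over $A'$ which sends each $a_{j}^{*}$ to
$a_{\sigma\restriction j}$. This gives (a).

\medskip

\noindent\emph{Case 1: $T$ is simple.} Let $\sigma\in[K]^{j-1}$. As $\delta$ is
narrow, (b) and Lemma \ref{lem: cl}(2) show that every subsequence of
$(a_{\sigma^{\frown}1},\ldots,a_{\sigma^{\frown}K})$ is generic. Hence the
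formulas $\psi(a_{\sigma^{\frown}l};z,p_{j})$, $l\in[K]$, in the variable $z$,
are $k$-inconsistent. By (a), the formulas along any path through the tree are
consistent. Since $K$ and $N$ are arbitrary and $k$ is fixed, $\psi$ has the
tree property as a formula in $z$ with parameters $(x,v)$. This is a
contradiction.

\medskip

\noindent\emph{Case 2: $T$ is dependent.} Take $K=2k$. For $j\in[N]$ and
$0\leq l\leq K$ let
\[
Z_{j,l}=\bigcup_{1\leq t\leq l}\delta(\M,b_{j,t}).
\]
For a tuple $c$, let $d(c,j,l)$ be the maximal length of a $\theta$-sequence
contained in $\psi(\M;c,p_{j})\cap Z_{j,l}$. This is a non-decreasing function
of $l$, and its values are less than $k$ by $(*)_{2}$. So the set
\[
W_{j}(c)=\{l\in[K]:d(c,j,l)>d(c,j,l-1)\}
\]
has fewer than $k$ elements.
\begin{itemize}
\item[$(*)_{4}$] If $\sigma=(l_{1},\ldots,l_{N})\in[K]^{N}$, then
$l_{j}\in W_{j}(c_{\sigma})$ for every $j\in[N]$.
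\end{itemize}
Indeed, put $l=l_{j}$ and take a $\theta$-sequence $\bar{e}$ of length
$d(c_{\sigma},j,l-1)<k$ in $\psi(\M;c_{\sigma},p_{j})\cap Z_{j,l-1}$. Its terms
belong to $\cl(Ab_{j,1}\ldots b_{j,l-1})$. By (b) and Lemma \ref{lem: cl}(2) we
get $a_{\sigma\restriction j}\notin\cl(A\bar{e})$. By $(*)_{2}$, appending
$a_{\sigma\restriction j}$ to $\bar{e}$ gives a longer $\theta$-sequence, and by
(a) and (b) it is contained in $\psi(\M;c_{\sigma},p_{j})\cap Z_{j,l}$. This
proves $(*)_{4}$.

For $l\leq K$ and $i\leq k$, let $\chi_{l,i}(z;v,y_{1},\ldots,y_{K})$ be the
formula over $A$ which says that
$\psi(\M;z,v)\cap\bigcup_{1\leq t\leq l}\delta(\M,y_{t})$ contains a
$\theta$-sequence of length $i$. The set $\Delta$ of these formulas is finite
and does not depend on $N$. The $\Delta$-type of $c$ over the $N$ tuples
$(p_{j},b_{j,1},\ldots,b_{j,K})$ determines $W_{1}(c),\ldots,W_{N}(c)$. By
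$(*)_{4}$, a given $\Delta$-type is therefore realized by $c_{\sigma}$ for at
most $k^{N}$ sequences $\sigma$. So there are at least $(2k)^{N}/k^{N}=2^{N}$
such types. For large $N$ this contradicts the Sauer--Shelah lemma.
\end{proof}

\begin{rem}
It follows that if $T$ is dependent or simple, $M$ is a model and
$a\notin\cl(M)$, then $\tp(a/M)$ has a global coheir which concentrates on no
narrow set. Otherwise there would be $\chi\in\tp(a/M)$ with $\chi(M)$ contained
in an instance of a narrow formula $\delta$. By elementarity, every finite
subset of $\chi(\M)$ would then lie in an instance of $\delta$.
\end{rem}

\section{\label{sec: models}On two-cardinal models}

Until Theorem \ref{thm: main} we assume that $L$ is countable, that $T$ is
dependent or simple, and that $T$ has a Vaughtian pair.

\subsection{Boxes}

For each formula $\varphi(x,y_{1},\ldots,y_{n})\in L$, where $n\geq0$, take an
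$n$-ary function symbol $F_{\varphi}$. Given a set $E$, let $\Tm(E)$ be the set
of formal terms built from the elements of $E$, called \emph{generators}, by
means of these symbols. The finite set of generators occurring in $\tau$ is
denoted by $\supp\tau$. If $g$ is a function defined on $\supp\tau$, then
$\tau[g]$ is the result of replacing each generator $e$ by $g(e)$. Terms will
serve only as indices of variables, and the symbols $F_{\varphi}$ are never
interpreted as functions on $\M$.

\begin{defn}\label{def: box}
Let $E$ be a finite non-empty set, and let $\Sigma$ be a set of $L$-formulas in
the variables $x_{\tau}$, $\tau\in\Tm(E)$. Given pairwise disjoint non-empty
small sets $(J_{e}:e\in E)$, call a term in $\Tm(\bigcup_{e}J_{e})$
\emph{transversal} if it has at most one generator from each $J_{e}$. A
\emph{box for $\Sigma$} consists of such sets $J_{e}$ and a function $f$ from
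the transversal terms to $\M$, such that:
\begin{enumerate}
\item for every $h\in\prod_{e\in E}J_{e}$, the assignment
$x_{\tau}\mapsto f(\tau[h])$ satisfies $\Sigma$;
\item the set $f(J_{e})$ is wide for every $e\in E$.
\end{enumerate}
The box is \emph{constant at $e$} if
\[
f(\tau[h])\in P\ \Longrightarrow\ f(\tau[h'])=f(\tau[h])
\]
for all $\tau\in\Tm(E)$ and all $h,h'$ which differ only at $e$. It is
\emph{constant} if it is constant at every $e\in E$.
\end{defn}

In a constant box the displayed implication holds for arbitrary $h$ and $h'$,
as one sees by changing one coordinate at a time. The next lemma replaces the
pigeonhole arguments on $\aleph_{\omega}$ which are used for Fact
\ref{fac: general}(4).

\begin{lem}\label{lem: constant}
If $\Sigma$ has a box, then it has a constant box.
\end{lem}

\begin{proof}
Fix a box and some $e\in E$. It suffices to find a box for $\Sigma$ which is
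constant at $e$, and also at each $e'\neq e$ at which the given box is constant.

Let $J^{-}=\bigcup_{e'\neq e}J_{e'}$, and let $B$ be the set of values of $f$ on
the transversal terms in $\Tm(J^{-})$. Take a new generator $*$. Let $\Xi$ be
the set of those terms in $\Tm(J^{-}\cup\{*\})$ in which $*$ occurs and which
have at most one generator from each $J_{e'}$, $e'\neq e$. Write $\xi(j)$ for
the result of substituting $j$ for $*$ in $\xi$. The \emph{slice} of the box at
$j\in J_{e}$ is the tuple $(f(\xi(j)):\xi\in\Xi)$.

Let $\Pi$ be the set of all formulas over $B$, in variables
$(u_{\xi}:\xi\in\Xi)$, which are true of every slice. The $*$-coordinates of the
slices form the wide set $f(J_{e})$, which is not covered by finitely many
narrow sets. So by compactness $\Pi$ has a realization
$c=(c_{\xi}:\xi\in\Xi)$ with $c_{*}\notin\cl(B)$. Put
\[
B'=B\cup\{c_{\xi}:\xi\in\Xi,\ c_{\xi}\in P\}.
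\]
By Lemma \ref{lem: cl}(2) we have $c_{*}\notin\cl(B')$. By Proposition
\ref{prop: wide} there is a wide set $Y$ of realizations of $\tp(c_{*}/B')$. For
each $y\in Y$ choose a tuple $c^{y}\equiv_{B'}c$ with $c_{*}^{y}=y$.

Replace $J_{e}$ by a copy $\{j_{y}:y\in Y\}$ of $Y$ which is disjoint from
$J^{-}$. Define $f'$ to agree with $f$ on the transversal terms in $\Tm(J^{-})$,
and put $f'(\xi(j_{y}))=c_{\xi}^{y}$. Clause (2) of Definition \ref{def: box}
holds at $e$ by the choice of $Y$, and at the other coordinates nothing has
changed. For clause (1), fix a formula in $\Sigma$ and the values of $h$ on
$E\setminus\{e\}$. The clause then says that all slices satisfy a certain
formula over $B$. This formula belongs to $\Pi$, so it is satisfied by each new
slice $c^{y}$. Constancy at $e'\neq e$ is expressed by formulas in $\Pi$ in the
same way, so it is preserved.

Finally, the new box is constant at $e$. If $c_{\xi}^{y}\in P$ for some $y$,
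then $c_{\xi}\in P$, so $c_{\xi}\in B'$. Hence $c_{\xi}^{y'}=c_{\xi}$ for all
$y'\in Y$.
\end{proof}

\subsection{Models generated by branches}

\begin{defn}\label{def: Gamma}
Let $\Lambda$ be a non-empty set, and let $\mathcal{E}$ be a family of
equivalence relations on $\Lambda$ which is linearly ordered by refinement. The
set $\Gamma_{L}(\Lambda,\mathcal{E})$ consists of the following formulas in the
variables $x_{\tau}$, $\tau\in\Tm(\Lambda)$.
\begin{itemize}
\item[(H)] For each $\varphi(x,y_{1},\ldots,y_{n})\in L$ and all
$\tau_{1},\ldots,\tau_{n}$:
\[
\exists x\,\varphi(x,x_{\tau_{1}},\ldots,x_{\tau_{n}})\rightarrow
\varphi(x_{F_{\varphi}(\tau_{1},\ldots,\tau_{n})},x_{\tau_{1}},\ldots,x_{\tau_{n}}).
\]
\item[(D)] $x_{\eta}\neq x_{\nu}$, for distinct $\eta,\nu\in\Lambda$.
\item[(I)] $P(x_{\tau})\rightarrow x_{\tau}=x_{\tau[g]}$, whenever
$g:\supp\tau\rightarrow\Lambda$ and there is ${\sim}\in\mathcal{E}$ such that
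the elements of $\supp\tau$ are pairwise $\sim$-inequivalent and
$g(\eta)\sim\eta$ for all $\eta\in\supp\tau$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop: consistent}
If $\Lambda$ is finite, then $\Gamma_{L}(\Lambda,\mathcal{E})$ is consistent
with $T$.
\end{prop}

\begin{proof}
Enlarging $\mathcal{E}$ only adds formulas. So we may assume that
$\mathcal{E}=\{\sim_{0},\ldots,\sim_{m}\}$, where $\sim_{0}$ has a single class,
$\sim_{s+1}$ refines $\sim_{s}$, and $\sim_{m}$ is equality. Let
$E_{s}=\Lambda/{\sim_{s}}$. For $t\leq s$ we also write $\sim_{t}$ for the
relation induced on $E_{s}$, and we put
$\Gamma_{s}=\Gamma_{L}(E_{s},\{\sim_{0},\ldots,\sim_{s}\})$. We show by
induction on $s\leq m$ that $\Gamma_{s}$ has a box. For $s=m$ this proves the
proposition.

If $s=0$, then $E_{0}=\{e\}$, so (D) is empty and (I) is trivial. By Lemma
\ref{lem: cl}(4) and Proposition \ref{prop: wide} there is a wide set $Y$. Let
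$f$ map a set $J_{e}$ onto $Y$. Extend $f$ to all transversal terms by recursion
on their length, choosing witnesses so that (H) holds.

Now suppose that $\Gamma_{s}$ has a box $((J_{e}:e\in E_{s}),f)$, where $s<m$.
By Lemma \ref{lem: constant} we may take it to be constant. Let
$\pi:E_{s+1}\rightarrow E_{s}$ be the projection. For each $e\in E_{s}$, use
Lemma \ref{lem: split} to choose pairwise disjoint wide sets
$Y_{e'}\subseteq f(J_{e})$ for $e'\in\pi^{-1}(e)$, and put
\[
J'_{e'}=\{j\in J_{e}:f(j)\in Y_{e'}\}.
\]
We define $f'$ on the terms which are transversal for $(J'_{e'}:e'\in E_{s+1})$.
Call such a term \emph{old} if it is also transversal for $(J_{e}:e\in E_{s})$.
Generators are old, and so are subterms of old terms. On old terms let $f'=f$.
On the remaining terms define $f'$ by recursion on length, choosing witnesses as
required by (H). Then $f'(J'_{e'})=Y_{e'}$ is wide. Let
$h'\in\prod_{e'}J'_{e'}$. We check that $x_{\tau}\mapsto f'(\tau[h'])$ satisfies
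$\Gamma_{s+1}$.

An instance of (H) whose witnessing term is old holds because we started with a
box for $\Gamma_{s}$. The other instances hold by construction. An instance of
(D) for $e',e''$ follows from (D) in $\Gamma_{s}$ if $\pi(e')\neq\pi(e'')$, and
from $Y_{e'}\cap Y_{e''}=\emptyset$ otherwise.

Consider an instance of (I), given by $\tau$, $g$ and $\sim_{t}$. If $t=s+1$,
then $g$ is the identity and there is nothing to prove. So let $t\leq s$. Each
of the sets $\supp\tau$ and $g(\supp\tau)$ consists of pairwise
$\sim_{t}$-inequivalent elements, so $\pi$ is injective on each of them. Put
$\tau_{1}=\tau[\pi]$ and $\tau_{2}=\tau[\pi\circ g]$. By the injectivity, the
terms $\tau[h']$ and $\tau[g][h']$ are old, and there are
$h_{1},h_{2}\in\prod_{e\in E_{s}}J_{e}$ with
\[
\tau[h']=\tau_{1}[h_{1}],\qquad\tau[g][h']=\tau_{2}[h_{2}].
\]
The generators of $\tau_{1}$ are pairwise $\sim_{t}$-inequivalent, and
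$\tau_{2}$ is obtained by moving each of them within its $\sim_{t}$-class. Thus
the formula $P(x_{\tau_{1}})\rightarrow x_{\tau_{1}}=x_{\tau_{2}}$ belongs to
$\Gamma_{s}$. So if $f(\tau_{1}[h_{1}])\in P$, then
\[
f(\tau_{1}[h_{1}])=f(\tau_{2}[h_{1}])=f(\tau_{2}[h_{2}]),
\]
where the second equality holds because the box for $\Gamma_{s}$ is constant.
This is the required instance of (I).
\end{proof}

We now allow $L$ to have any cardinality. Definition \ref{def: Gamma} makes
sense without change.

\begin{thm}\label{thm: main}
Let $T$ be a dependent or simple theory which has a Vaughtian pair. If
$(\lambda,\mu)$ is a tree pair and $\mu\geq|L|$, then $T$ has a
$(\lambda,\mu)$-model.
\end{thm}

\begin{proof}
Fix a tree with at most $\mu$ nodes and a set $\Lambda$ of $\lambda$ of its
branches, all of the same limit length $\rho$. Write $\eta(\alpha)$ for the node
of the branch $\eta$ on level $\alpha$. For $\alpha<\rho$ put
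$\eta\sim_{\alpha}\nu$ if $\eta(\alpha)=\nu(\alpha)$. The family
$\mathcal{E}=\{\sim_{\alpha}:\alpha<\rho\}$ is linearly ordered by refinement.
Let $L'$ be $L$ with $\mu$ new constants, and let $T'$ be $T$ together with the
axioms saying that they name distinct elements of $P$.

We claim that $T'\cup\Gamma_{L'}(\Lambda,\mathcal{E})$ is consistent. Consider a
finite part of it. Its axioms from $T'$ lie in a finite language
$L_{0}\subseteq L'$ containing $P$, and we may choose $L_{0}$ and a finite
non-empty $\Lambda_{0}\subseteq\Lambda$ so that the other formulas lie in
$\Gamma_{L_{0}}(\Lambda_{0},\mathcal{E}\restriction\Lambda_{0})$. Take a
Vaughtian pair $M\prec N$ for $T$, interpret the new constants of $L_{0}$ by
distinct elements of $P(M)$, and pass to the $L_{0}$-reducts. We get a Vaughtian
pair for a complete countable theory which is again dependent or simple, and
which contains the given axioms from $T'$. So the finite part is consistent by
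Proposition \ref{prop: consistent}, and the claim follows by compactness.

Let $(a_{\tau}:\tau\in\Tm(\Lambda))$ realize $\Gamma_{L'}(\Lambda,\mathcal{E})$
in a model of $T'$. By (H) and the Tarski--Vaught test, the elements $a_{\tau}$
form an elementary submodel $M^{*}$. There are $\lambda$ terms, so
$|M^{*}|=\lambda$ by (D). The new constants ensure that $|P(M^{*})|\geq\mu$.

It remains to bound $P(M^{*})$. Given $\tau$ with $a_{\tau}\in P$, list
$\supp\tau$ without repetitions as $\eta_{0},\ldots,\eta_{n-1}$, and let
$\tau^{0}\in\Tm(\omega)$ be obtained by replacing each $\eta_{i}$ with $i$.
Choose $\alpha<\rho$ such that the nodes $\eta_{i}(\alpha)$ are distinct. By
(I), the element $a_{\tau}$ is determined by
\[
(\tau^{0},\eta_{0}(\alpha),\ldots,\eta_{n-1}(\alpha)).
\]
There are at most $\mu$ such tuples, so $|P(M^{*})|=\mu$.
\end{proof}

\begin{cor}\label{cor: transfer}
Let $T$ be a countable dependent or simple theory with a $(\lambda',\mu')$-model
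for some $\lambda'>\mu'\geq\aleph_{0}$. Then for every infinite cardinal $\mu$:
\begin{enumerate}
\item $T$ has a $(\mu^{+},\mu)$-model;
\item $T$ has a $(2^{\mu},2^{<\mu})$-model, and in particular a
$(2^{\aleph_{0}},\aleph_{0})$-model;
\item $T$ has a $(\lambda,\mu)$-model whenever $\mu\leq\lambda<\ded\mu$.
\end{enumerate}
\end{cor}

\begin{proof}
All of these are tree pairs (in the last case by Fact \ref{fac: ded}), so
Theorem \ref{thm: main} applies.
\end{proof}

\section{\label{sec: optimal}Optimality}

The pair $(\mathbb{R},\mathbb{Q})$ shows that Corollary \ref{cor: transfer}(3)
cannot be extended beyond $\ded\mu$. The following example settles the boundary
case $\lambda=\ded\mu$ as well.

\begin{example}\label{ex: 2-adic}
Let $\mathcal{B}$ be the set of balls $a+2^{n}\mathbb{Z}_{2}$ in the $2$-adic
integers. Consider the structure with universe $\mathbb{Z}_{2}\sqcup\mathcal{B}$,
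in which $P$ names $\mathcal{B}$ and there are relations for membership of a
point in a ball, inclusion of balls and comparison of radii. Let $T_{*}$ be its
theory. The structure is a $(2^{\aleph_{0}},\aleph_{0})$-model of $T_{*}$. It is
interpretable in the field $\mathbb{Q}_{2}$, which is dependent (see
\cite[Appendix A]{Simon}), so $T_{*}$ is dependent.
\end{example}

\begin{thm}\label{thm: exact}
For infinite cardinals $\lambda>\mu$ the following are equivalent:
\begin{enumerate}
\item $(\lambda,\mu)$ is a tree pair;
\item every countable dependent theory with a Vaughtian pair has a
$(\lambda,\mu)$-model;
\item $T_{*}$ has a $(\lambda,\mu)$-model.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm: main}, (1) implies (2), and by Example \ref{ex: 2-adic},
(2) implies (3). Let $M$ be a $(\lambda,\mu)$-model of $T_{*}$. The following
statements are first-order, so they hold in $M$. The radii are linearly ordered
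with no smallest element. Each ball is contained in exactly one ball of each
larger radius. Each point lies in exactly one ball of each radius, and these
balls are nested. Any two points lie in different balls of some radius.

Choose a strictly decreasing coinitial sequence of radii. Its length $\rho$ is a
limit ordinal. The balls having these radii form a tree under reverse inclusion,
with at most $\mu$ nodes. The $\lambda$ points of $M$ determine distinct
branches of length $\rho$, which gives (1).
\end{proof}

In particular, a countable dependent theory has a $(\lambda,\mu)$-model either
for all tree pairs with $\lambda>\mu$ or for none of them.

Corollary \ref{cor: transfer}(1) has no ZFC analogue for a gap of two cardinals.
If $2^{\aleph_{0}}=2^{\aleph_{1}}=\aleph_{2}$, then $T_{*}$ has an
$(\aleph_{2},\aleph_{0})$-model and no $(\aleph_{3},\aleph_{1})$-model. Our
argument does not decide what happens once this obstacle is removed.

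\begin{problem}
Assume GCH and let $2\leq n<\omega$. If a countable dependent theory has a
$(\kappa^{+n},\kappa)$-model for one infinite $\kappa$, does it have one for
every infinite $\kappa$?
\end{problem}

The theories without the tree property of the second kind
($\mathrm{NTP}_{2}$) include both the dependent and the simple ones. A positive
answer to the next question would extend Theorem \ref{thm: main} to them, with
no change in Section \ref{sec: models}.

\begin{problem}
Does Proposition \ref{prop: wide} hold for $\mathrm{NTP}_{2}$ theories?
\end{problem}

\end{document}
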